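\documentclass[fleqn,12pt,oneside]{article}
\usepackage{amsmath,amssymb}
\title{Unitarity, locality and a Froissart-type bound for virtual photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $\gamma^*\gamma^*$ total cross section, averaged over energy and over a fixed range of virtualities, is proved to grow no faster than $\ln^4 s$. The assumptions are local field theory, a mass gap and the canonical short-distance dimension of the current.
\end{abstract}

\section*{Introduction}

Troshin and Tyurin \cite{tt} applied off-shell $U$-matrix unitarization to the scattering of two virtual photons. With a constituent quark radius that increases with virtuality, they found the asymptotic law
\begin{equation}\label{power}
\sigma^{tot}_{\gamma^*\gamma^*}\propto G(Q_1^2)G(Q_2^2)\,
s^{\lambda(Q_1^2)+\lambda(Q_2^2)}\ln s,\qquad \lambda>0 .
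\end{equation}
Such laws have been considered admissible because the proof of the Froissart--Martin bound \cite{fm} does not extend off the mass shell. There the unitarity relation gives positivity but no upper limit on the impact parameter profile \cite{off}.

The known logarithmic bounds rest on dynamical assumptions. Gribov's two-step picture \cite{gribov}, with an unsubtracted mass dispersion relation and a black disc, gives $\ln^3s$ for $\gamma^*p$. A DGLAP gluon density reduces this to $\ln^{5/2}s$ \cite{glm}. The closest result is that of Bondarenko, Kozlov and Levin \cite{bkl}, who obtained $\ln^4s$ for two transverse photons and lower powers for longitudinal ones. They used colour dipoles, eikonalized BFKL exchange and an exponential tail inserted in the Born amplitude.

This paper proves a $\ln^4 s$ bound, Eq.~(\ref{main}), without a model of the interaction. Nothing is assumed about the Regge limit, dispersion relations or analyticity in $t$. Both the missing limit on the profile and the logarithmic limit on the interaction radius are derived. It follows that (\ref{power}) cannot hold asymptotically.

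Several tools are borrowed. Wedge reflection positivity is due to Bisognano and Wichmann \cite{bw}, and it has been used to bound Regge limits in conformal theories \cite{cft}. The strip argument of Section~3 adapts the chaos bound \cite{mss}. The cluster estimate is a weak form of Fredenhagen's \cite{fred}. The fourth-moment estimate of Section~2 imitates the familiar one for martingales.

\section{Off-shell amplitude in the impact parameter representation}

We work to lowest order in $\alpha$ and make two assumptions about the hadronic current $J_\mu$.

\medskip\noindent
(I) $J_\mu$ is a hermitian conserved Wightman field. The vacuum $\Omega$ is unique and there is a mass gap $m$, which we set to 1. The vector $TJ_\mu(x)J_\nu(y)\Omega$ is a covariant, conserved tempered distribution. The distributions
\[
R=[TJ(x)J(y)-J(y)J(x)]\Omega,\qquad A=[TJ(x)J(y)-J(x)J(y)]\Omega
\]
are supported where $x-y$ lies in the closed forward and backward light cone, respectively.

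\medskip\noindent
(II) The current has canonical dimension. That is, the families
\[
\ell^{3n}J(\ell x_1)\cdots J(\ell x_n)\Omega\quad(n\le4),\qquad
\frac{\ell^{6}}{1+|\ln\ell|}\,TJ(\ell x)J(\ell y)\Omega
\]
are bounded sets of tempered distributions for $0<\ell\le1$.

\medskip
Condition (II) concerns only the limit in which all points shrink together. It is the behaviour expected in QCD from asymptotic freedom and the absence of an anomalous dimension for $J_\mu$. The logarithm allows for the vacuum polarization subtraction.

For polarizations $e,e'$, write the Fourier transform of $\langle n|T\,e\!\cdot\!J(x)\,e'\!\cdot\!J(y)|\Omega\rangle$ with $e^{-iq_1x-iq_2y}$ as $(2\pi)^4\delta^4(p_n-q_1-q_2)\mathcal M_n$. Summing over a complete set of states,
\begin{equation}\label{sigma}
W=\sum_n(2\pi)^4\delta^4(p_n-q_1-q_2)|\mathcal M_n|^2,\qquad
\sigma^{tot}_{\gamma^*\gamma^*}=\frac{(4\pi\alpha)^2W}{4\Phi},
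\end{equation}
where $\Phi^2=(q_1q_2)^2-Q_1^2Q_2^2$. In general $W$ is a positive measure, and only its integrals will be used. For spacelike $q_1$ the spectrum condition allows us to replace the $T$-product by $R$.

Let $x^\pm=x^0\pm x^3$ and $qx=q_+x^++q_-x^--q_\perp x_\perp$, and let $n_\pm,n_1,n_2$ be the coordinate basis vectors. We take $q_{1+}$ and $q_{2-}$ of the order of a large energy $E$, and put $q_{1-}=-a/E$, $q_{2+}=-c/E$. Then
\begin{equation}\label{virt}
Q_1^2=4a\,q_{1+}/E+q_{1\perp}^2,\qquad Q_2^2=4c\,q_{2-}/E+q_{2\perp}^2 .
\end{equation}
The numbers $a,c$ range over a fixed compact subset of $(0,\infty)$. Until Section~4 the polarizations are taken from the set
\begin{equation}\label{pol}
n_1,\quad n_2,\quad n_+/E,\quad n_-/E .
\end{equation}

The constants $C$ and $k$ may change from line to line. They are uniform in $a,c,E$ and in the parameters $b,N,r,\rho,\Lambda$ introduced below. A tempered distribution is bounded by one Schwartz seminorm $|\cdot|_k$. It therefore extends, together with locality and positivity, to test functions of sufficient finite smoothness and decay. If its support lies in a closed convex set with interior, the seminorm may be taken over that set alone, by Whitney's extension theorem \cite{horm}. Both statements hold uniformly for bounded families.

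Our wave packets are built from
\[
h(t)=\frac{1}{B(N,N)}\,\frac{(-it)^N}{(1-it)^{2N}},\qquad N\ge N_0 ,
\]
where $B$ is the beta function and the fixed integer $N_0$ is large compared with the orders of the distributions involved. The function $h$ is analytic for $\mathrm{Im}\,t\ge0$. In that half-plane, for $t\ne0$ and derivatives of bounded order $j$,
\begin{equation}\label{h}
|h^{(j)}(t)|\le C^N\min(|t|,|t|^{-1})^{N-j},\qquad
\int_0^\infty h(t/r)\,\frac{dr}{r}=1 .
\end{equation}
The integral is evaluated by rotating to the imaginary axis. Choose a smooth nonzero $g(x_\perp)\ge0$ supported in the unit disc. Let $\Psi_b$ be the vector $R$ smeared with
\begin{align*}
f_1(x)&=e\;\theta(-x^+)\,h^{(5)}(Ex^+)\,e^{iax^-/E}\,g(x_\perp),\\
f_2(y)&=e'\,\theta(y^-)\,h^{(5)}(Ey^-)\,e^{icy^+/E}\,g(y_\perp-b).
\end{align*}
This is the state produced at impact parameter $b$. It is at first a distribution in $a,c$; Eqs.~(\ref{dec}) and (\ref{tail}) will show that it is a continuous function.

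At $u>0$ the Fourier transforms of $\theta(\pm t)h^{(5)}(t)$ have modulus
\[
\chi(u)=u^5\int_0^\infty h(i\tau)e^{-u\tau}d\tau .
\]
The probability measure $h(i\tau)d\tau/\tau$ concentrates at $\tau=1$ as $N$ grows. Hence, on compact subsets of $(0,\infty)$, $\chi$ lies between positive constants independent of $N$.

Let $P$ be the momentum operator and put $w=w_0(P_+/E)\,w_0(P_-/E)$. Here $w_0$ is smooth, equals 1 on $[1/8,2]$ and vanishes outside $[1/16,4]$. By translation covariance, $w\Psi_b$ depends on $N$ only through the factor $\chi(q_{1+}/E)\chi(q_{2-}/E)$, with $q_{1+}=P_++c/E$ and $q_{2-}=P_-+a/E$. We define the profile $H(b)$ using $N_0$, and may estimate it using any $N\ge N_0$:
\begin{equation}\label{H}
H(b)=\|w\Psi_b^{(N_0)}\|\le C\|\Psi_b^{(N)}\| .
\end{equation}
Plancherel's theorem gives
\begin{multline}\label{planch}
\int d^2b\,H(b)^2=\frac{\rm const}{E^4}\int dq_{1+}\,dq_{2-}\,d^2q_{1\perp}d^2q_{2\perp}\\
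\times\bigl|w\,\chi(q_{1+}/E)\chi(q_{2-}/E)\,\tilde g(q_{1\perp})\tilde g(q_{2\perp})\bigr|^2\,W .
\end{multline}

We now resolve each photon according to its coherence length, $Er$ or $E\rho$. Consider the functions
\begin{equation}\label{pieces}
\begin{split}
&e\;h^{(5)}(Ex^+)\,h\bigl(x^-/(Er)\bigr)\,e^{iax^-/E}g(x_\perp),\\
&e'\,h^{(5)}(Ey^-)\,h\bigl(y^+/(E\rho)\bigr)\,e^{icy^+/E}g(y_\perp-b).
\end{split}
\end{equation}
Restrict them to the wedge $\mathcal V=\{x^+<0<x^-\}$. Denote the currents smeared with these restrictions by $X_r,Y_\rho$, and the smeared vectors $R,A$ by $R_{r\rho},A_{r\rho}$. Restriction to the opposite wedge $\mathcal V'=\{x^-<0<x^+\}$ defines $X'_r,Y'_\rho$. Operators in opposite wedges commute.

The functions (\ref{pieces}) are analytic and decay in the upper half-plane of each light-cone variable. For $p_\pm\ge0$, the Fourier integrals over the two half-lines are therefore opposite in each variable. Passing from $\mathcal V$ to $\mathcal V'$ changes both half-lines, so
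\begin{equation}\label{same}
X_r\Omega=X'_r\Omega,\qquad Y_\rho\Omega=Y'_\rho\Omega .
\end{equation}
Since $R-A=[J(x),J(y)]\Omega$, we obtain
\begin{equation}\label{inout}
R_{r\rho}=A_{r\rho}+D_{r\rho},\qquad
D_{r\rho}=X_rY'_\rho\Omega-X'_rY_\rho\Omega .
\end{equation}
This is an exact counterpart of Gribov's picture. The two terms of $D_{r\rho}$ describe the pair of hadronic fluctuations after and before the collision.

Put $M=\max(r,1/r,\rho,1/\rho)$ and $\Pi=EM(1+|b|)$. In $R_{r\rho}$ only the region $0\le y^-\le x^-$, $|x^+|\le|y^+|$ contributes. Taking $N/2$ powers from each of the bounds (\ref{h}) on $h(x^-/(Er))$ and $h^{(5)}(Ey^-)$ gives the factor
\[
(Er/x^-)^{N/2}(Ey^-)^{N/2}\le(E^2r)^{N/2}.
\]
The remaining powers control the seminorm, and the same argument applies to $\rho$. In $A_{r\rho}$ the inequalities are reversed, and in addition $|x^+|y^-\ge|x_\perp-y_\perp|^2$. Thus
\begin{align}
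\|R_{r\rho}\|&\le C^N\Pi^k\,[E^2\min(r,\rho)]^{N/2},\label{R}\\
\|A_{r\rho}\|&\le C^N\Pi^k\,[E^2\max(r,\rho)]^{-N/2},\label{A}\\
\|A_{r\rho}\|&\le C^N\Pi^k\,|b|^{-N}\qquad(|b|\ge4).\label{Ab}
\end{align}

On the support of $R$, the step functions in $f_1f_2$ already force $x^-\ge0$ and $y^+\le0$. Inserting the integral (\ref{h}) twice therefore gives
\begin{equation}\label{dec}
\Psi_b=\int_0^\infty\frac{dr}{r}\int_0^\infty\frac{d\rho}{\rho}\;R_{r\rho}.
\end{equation}
After smearing in $a,c$, the test functions converge in $|\cdot|_k$ on this support. At small $r,\rho$ this follows from the estimate behind (\ref{R}). At large $r,\rho$ it follows from the rapid decay in $x^-,y^+$ that the smearing produces.

\section{Unitarity constraint at fixed impact parameter}

We need a norm for each photon that is unaffected by their relative boost. The Bisognano--Wichmann theorem \cite{bw} provides an antiunitary involution $\Theta$ that fixes $\Omega$. It maps each component $J(x^+,x^-,x_\perp)$ to $\pm J(-x^+,-x^-,x_\perp)$. With $\bar U=\Theta U\Theta$, the form $\langle\Omega,\bar U_1U_2\Omega\rangle$ is positive semidefinite on polynomials in the currents of either wedge.

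For a current $Z$ smeared in a wedge, define $\|Z\|_*=\|Z\bar Z\Omega\|^{1/2}$. Let $Z_1,Z_2$ lie in opposite wedges. The Schwarz inequality with $U_1=\bar Z_1^\dagger\bar Z_1$ and $U_2=Z_2^\dagger Z_2$ gives
\begin{equation}\label{schwarz}
\|Z_1Z_2\Omega\|\le\|Z_1\|_*\|Z_2\|_* .
\end{equation}
Expanding a sum and using (\ref{schwarz}) shows that $\|\cdot\|_*$ obeys the triangle inequality in each wedge. It is invariant under longitudinal boosts and transverse translations. Inequality (\ref{schwarz}) takes the place of the on-shell bound on partial waves.

We estimate $\|X_r\|_*$ in the frame where its longitudinal test function is
\begin{equation}\label{own}
h^{(5)}(x^+)\,h(x^-/r)\,e^{iax^-}.
\end{equation}
The polarizations (\ref{pol}) become $n_1,n_2,n_+,E^{-2}n_-$. All estimates for $X$ hold equally for $X'$, $Y$ and $Y'$.

Rotation of the contour bounds the $x^-$ Fourier integral by $C^NN!\,r^{-N}(a+p_-)^{-N-1}$. The spectral measure of the two-point function is polynomially bounded, so $\|X_r\Omega\|\le(CN/r)^N$. Moreover $\|X_r\|_*^4=\langle X_r\Omega,\bar X_r^\dagger\bar X_rX_r\Omega\rangle$. Temperedness and (\ref{schwarz}) now give
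\begin{equation}\label{large}
\begin{split}
\|X_r\|_*&\le C^N(r+1/r)^k\min\{1,(N/r)^{N/4}\},\\
\|D_{r\rho}\|&\le C^N\Pi^k\,[N/\max(r,\rho)]^{N/4}.
\end{split}
\end{equation}
Use (\ref{R}) when $M=1/\min(r,\rho)$, and (\ref{A}) and (\ref{large}) when $M=\max(r,\rho)$. The result is
\begin{equation}\label{tail}
\|R_{r\rho}\|\le C^N\Pi^kM^{-N/6}\qquad\text{for }M\ge\max(E^3,N^3).
\end{equation}

For small $r$ we need a cluster estimate. Let $U,V$ be polynomials in smeared currents, and let $V(t)$ be the translate of $V$ in time or in a null direction. Suppose that $[U,V(t)]=0$ for $|t|<\tau$, and put
\[
K=\max\bigl(\|U^\dagger\Omega\|\,\|V\Omega\|,\ \|U\Omega\|\,\|V^\dagger\Omega\|\bigr),\qquad
\Gamma(t)=\langle UV(t)\rangle-\langle U\rangle\langle V\rangle .
\]
The two operator orderings continue to opposite half-planes and agree on $(-\tau,\tau)$. Hence $\Gamma$ is analytic and bounded by $K$ in the disc $|t|<\tau$. For time translations the gap improves the bound to $Ke^{-|\mathrm{Im}\,t|}$. Cauchy's estimate and the subharmonicity of $\ln|\Gamma|$ yield
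\begin{equation}\label{cluster}
|\Gamma^{(5)}(0)|\le5!\,K\tau^{-5},\qquad
|\Gamma(0)|\le Ke^{-2\tau/\pi}\quad\text{(time translations)}.
\end{equation}

Consider next two components of the current, $Z_1$ and $Z_2$, smeared with
\[
(\partial_+^5\psi_i)(x^+/\ell,x^-/\ell)\,g(x_\perp),\qquad 0<\ell\le1 .
\]
We bound $\|Z_1Z_2\Omega\|$ uniformly in $\ell$. Suppose first that the $\psi_i$ are supported in $|x^\pm|\le L$, $L\ge1$, with derivatives up to order $k$ bounded by 1. A smooth partition of the transverse plane into cells of size $\ell$ splits each $Z_i$ into $O(\ell^{-2})$ operators labelled by points of $\mathbb Z^2$. Operators whose labels are more than $CL$ apart commute.

A product of $n\le3$ cell operators or their adjoints, applied to $\Omega$, has norm at most $CL^k\ell^n$. To see this, group the factors into commuting clusters of diameter $O(L)$. Separate the clusters by $\|UV\Omega\|^2\le\|U^\dagger U\Omega\|\,\|V^\dagger V\Omega\|$ and apply (II) to each. No more than four currents then act on $\Omega$.

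Expand $\|Z_1Z_2\Omega\|^2$ over quadruples of cells, and let $d$ be the largest of the four nearest-neighbour distances between their labels. If $d>CL$, the isolated operator can be moved to the right. It commutes with the other three after a shift $\ell t$ in $x^+$ with $|t|<d$. It is also, up to sign, the fifth $t$-derivative of a cell operator built from $\psi_i$ itself. By (\ref{cluster}), or directly when $d\le CL$, every term is at most $CL^k\ell^4(1+d)^{-5}$.

Quadruples with all nearest-neighbour distances at most $d$ form either two pairs or one cluster. Since $d=O(1/\ell)$, their number is $O(\ell^{-4}(1+d)^4)$. The sum over dyadic ranges of $d$ therefore converges and is at most $CL^k$. A dyadic partition of the $\psi_i$ removes the restriction on their supports, and
\begin{equation}\label{cells}
\|Z_1Z_2\Omega\|\le C|\psi_1|_k|\psi_2|_k .
\end{equation}

Now take a wedge operator $Z$ with longitudinal test function $h^{(5)}(x^+)u(x^-/r)$ in the frame (\ref{own}), where $u$ vanishes to high order at 0. A further boost makes both scales equal to $\ell=\sqrt r$. The longitudinal polarizations become $\sqrt r\,n_+$ and $E^{-2}r^{-1/2}n_-$, which are bounded for $E^{-3}\le r\le1$. Applying (\ref{cells}) to $Z$ and $\bar Z$ gives
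\begin{equation}\label{single}
\|Z\|_*\le C|u|_k\qquad(E^{-3}\le r\le1).
\end{equation}
Here and in the rest of this section $N=N_0$.

There are $O(\ln E)$ such scales, and we show that they add in quadrature. The factor $e^{iax^-}$ may be dropped from $\int_\delta^1X_r\,dr/r$, since by (\ref{single}) this changes $X_r$ by $O(r)$ in $\|\cdot\|_*$. Put $v(t)=th(t)$ and
\[
p_\delta(t)=\int_\delta^1v'(t/r)\frac{dr}r=\int_\delta^1h(t/r)\frac{dr}r+h(t/\delta)-h(t).
\]
Let $Z_\delta$ be the wedge operator with test function $h^{(5)}(x^+)p_\delta(x^-)$. For $E^{-3}\le\delta\le1$ it differs from $\int_\delta^1X_r\,dr/r$ by $O(1)$ in $\|\cdot\|_*$. We have
\[
\delta\,\partial_\delta p_\delta=-\delta\,\partial_t[v(t/\delta)],\qquad
\delta\,\partial_tp_\delta=\int_\delta^1\frac\delta r\,v''(t/r)\frac{dr}r .
\]
By (\ref{single}), the operators built from $v(t/\delta)$ and from $\delta\,\partial_tp_\delta$ have bounded $\|\cdot\|_*$.

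Apply $\delta\,\partial_\delta$ to the four-point function $\mathcal G=\|Z_\delta\bar Z_\delta\Omega\|^2=\|Z_\delta\|_*^4$. In each of the four terms, translation invariance moves $\delta\,\partial_t$ from $v$ to the other three test functions. This gives twelve terms of the form $\langle Z_1\bar Z_2\Omega,Z_3\bar Z_4\Omega\rangle$. In each, two of the $Z_i$ equal $Z_\delta$ and the other two have bounded $\|\cdot\|_*$. Hence (\ref{schwarz}) gives $|\delta\,\partial_\delta\mathcal G|\le C\mathcal G^{1/2}$. As $\mathcal G=0$ at $\delta=1$, it follows that $\mathcal G^{1/2}\le C\ln(1/\delta)$. The range $r\ge1$ contributes $O(1)$ by (\ref{large}), so
\begin{equation}\label{root}
\Bigl\|\int_{E^{-3}}^{E^3}X_r\frac{dr}r\Bigr\|_*\le C\sqrt{\ln E}.
\end{equation}

Return to (\ref{dec}) with $|b|\le E$. The region $M>E^3$ contributes $O(1)$ by (\ref{tail}). In the region $M\le E^3$ the integral of each term of $D_{r\rho}$ factorizes, and (\ref{schwarz}) and (\ref{root}) bound it by $C\ln E$.

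It remains to bound the integral of $wA_{r\rho}$ over $M\le E^3$. The operator $w$ averages over joint translations of $x$ and $y$. In the variables $\xi=Ex$, $\xi'=Ey$, the factor of the test function that depends on the minus coordinates becomes
\[
\int d\tau\,\hat w_0(\tau)\,\beta(\xi^--\tau)\,(\theta h^{(5)})(\xi'^--\tau).
\]
Here $\hat w_0$ is a Schwartz function, and $\beta$ is bounded uniformly in $E$ and vanishes at negative argument. The derivatives $\partial_{\xi'^-}$ and $\partial_{\xi^-}+\partial_{\xi'^-}$ can be placed on $\theta h^{(5)}$ and $\hat w_0$. So this factor and its derivatives decay, uniformly in $E$, as $|\xi'^-|\to\infty$ and as $\xi^-\to-\infty$. On the support of $A$ we have $\xi^-\le\xi'^-$, and they therefore decay in both variables. The plus coordinates are treated in the same way, and
\[
|\xi_\perp-\xi'_\perp|^2\le(\xi'^+-\xi^+)(\xi'^--\xi^-)
\]
then gives decay in the transverse separation.

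Partition $x_\perp$ into $O(E^2)$ cells of size $1/E$. After a translation, each piece has bounded seminorm in $\xi,\xi'$ on the support of $A$. By (II) with $\ell=1/E$, each contributes at most $CE^{-8}E^6\ln E$, and their sum is $O(\ln E)$. We have obtained the off-shell unitarity constraint
\begin{equation}\label{central}
H(b)\le C\ln E\qquad(|b|\le E).
\end{equation}

\section{Interaction radius of virtual photons}

This section uses only (I). We first estimate $D_{r\rho}$ for large $|b|$ and $r,\rho\le|b|^{3/2}$.

Work in the frame where $Y=Y_\rho$ and $Y'=Y'_\rho$ have the same scale $\sqrt\rho$ in both light-cone variables. Let $X(0),X'(0)$ be the boosts of $X_r,X_r'$ that have the same scale $\sqrt r$ in both variables in this frame. Normalize all polarizations to $n_1,n_2,n_\pm$, which costs a factor at most $\Pi^k$.

Define $X(\zeta),X'(\zeta)$ by the substitution $x^\pm\to e^{\mp\zeta}x^\pm$ in the analytic test function, together with $n_\pm\to e^{\pm\zeta}n_\pm$, keeping the wedges fixed. For real $\zeta=\eta$ this is a boost. The original operators correspond to a value $\eta_1$ with $e^{|\eta_1|}\le\Pi^k$. The arguments stay in the closed upper half-plane when $0\le\mathrm{Im}\,\zeta\le\pi$ for $X$, and when $-\pi\le\mathrm{Im}\,\zeta\le0$ for $X'$. With $\psi=Y\Omega=Y'\Omega$, the function
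\[
F(\zeta)=\langle X(\zeta^*)\psi,\,X'(\zeta)\psi\rangle
\]
is thus analytic in $-\pi<\mathrm{Im}\,\zeta<0$ and continuous on the closure. By temperedness it grows at most exponentially in $|\mathrm{Re}\,\zeta|$.

On the lower boundary, $X(\eta+i\pi)=\pm\bar X'(\eta)^\dagger$ and $X'(\eta-i\pi)=\pm\bar X(\eta)^\dagger$. These lie in opposite wedges, so
\begin{equation}\label{lower}
|F(\eta-i\pi)|=|\langle\bar X(\eta)\psi,\bar X'(\eta)\psi\rangle| .
\end{equation}
We compare $F$ with $F_0=\|X(0)\Omega\|^2\|\psi\|^2$ on both boundaries and at the centre of the strip.

Fix $\Lambda\ge4$. Before any real boost, cut the test functions off smoothly to $\Lambda^{-1}\le|x^\pm|/\sqrt r\le\Lambda$, and likewise for $y$ and $\rho$. By (\ref{h}), the discarded parts have seminorms at most $C^N\Pi^k\Lambda^{-N/2}$.

Let $Z$ be one of $X,X',\bar X,\bar X'$ at real $\eta$. Write $Z\psi=ZY^\sharp\Omega$, where $Y^\sharp$ is whichever of $Y,Y'$ lies in the wedge opposite to $Z$. By (\ref{schwarz}), the error caused by the cutoff is uniform in $\eta$. After the cutoff, all differences $z=x-y$ have $z^+z^-<0$. In a suitable frame they satisfy $z_0/\Lambda\le|z^\pm|\le z_0\Lambda$ for some $z_0>0$. Under a time shift $t$, the product $(z^++t)(z^-+t)$ is nonpositive if $|t|\le z_0/\Lambda$, and is at most $t^2(1+\Lambda^2)^2$ otherwise. The supports therefore stay spacelike for $|t|<(|b|-2)/(1+\Lambda^2)$.

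Apply (\ref{cluster}) to the cut-off operators $Z^\dagger Z$ and $Y^{\sharp\dagger}Y^\sharp$. The constant $K$ is independent of $\eta$ by boost invariance, and before the cutoff $\|Z\Omega\|=\|X(0)\Omega\|$ by (\ref{same}). For some $\mu_\Lambda>0$ depending only on $\Lambda$, we obtain
\begin{equation}\label{eps}
\bigl|\,\|Z\psi\|^2-F_0\bigr|\le\epsilon,\qquad
\epsilon=C^N\Pi^k\bigl(\Lambda^{-N/2}+e^{-\mu_\Lambda|b|}\bigr).
\end{equation}
With (\ref{lower}), this gives $|F|\le F_0+\epsilon$ on both boundaries. By the Phragm\'en--Lindel\"of theorem the same bound holds throughout the strip.

At $\zeta=-i\pi/2$ all four cut-off test functions are supported in $|x^\pm|\le\Lambda|b|^{3/4}$. For $|b|\ge b_0(\Lambda)$, the $X$ operators then commute with time translates of the $Y$ operators for $|t|<|b|/2$. So (\ref{cluster}) applies to $X(\zeta^*)^\dagger X'(\zeta)$ and $Y^\dagger Y$. The function $\langle X(\zeta^*)\Omega,X'(\zeta)\Omega\rangle$ is analytic and equals $\|X(0)\Omega\|^2$ on the real axis, hence everywhere. After adjusting the constants in $\epsilon$, we have $|F(-i\pi/2)-F_0|\le\epsilon$.

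Thus $u=F_0+\epsilon-\mathrm{Re}\,F$ is a bounded nonnegative harmonic function with $u(-i\pi/2)\le2\epsilon$. Put
\[
D(\eta)=[X(\eta)-X'(\eta)]\psi=X(\eta)Y'\Omega-X'(\eta)Y\Omega .
\]
By (\ref{eps}), $\|D(\eta)\|^2\le2u(\eta)$. The Poisson kernel from the centre of the strip is $(2\pi\cosh\eta)^{-1}$ on each boundary, so
\[
\int_{-\infty}^\infty\frac{\|D(\eta)\|^2}{\cosh\eta}\,d\eta\le8\pi\epsilon .
\]
By (\ref{schwarz}), both $\|D\|$ and $\|\partial_\eta D\|$ are bounded by some $K_1\le C^N\Pi^k$. If $\|D(\eta_1)\|=\nu$, then $\|D\|\ge\nu/2$ on an interval of length $\nu/K_1\le1$ around $\eta_1$. Therefore $\nu^3\le CK_1\Pi^k\epsilon$, that is,
\begin{equation}\label{D}
\|D_{r\rho}\|\le C^N\Pi^k\bigl(\Lambda^{-N/6}+e^{-\mu_\Lambda|b|/3}\bigr)
\qquad(r,\rho\le|b|^{3/2}).
\end{equation}

Now let $N_0\le N\le|b|$ in (\ref{dec}). The region $M>(E|b|)^3$ contributes at most $C^N|b|^{-N/4}$, by (\ref{tail}). The remaining region has measure $O(\ln^2(E|b|))$, and there $\Pi\le C(E|b|)^4$. In it we bound $A_{r\rho}$ by (\ref{Ab}). We bound $D_{r\rho}$ by (\ref{large}) if $\max(r,\rho)>|b|^{3/2}$, and by (\ref{D}) otherwise. Together with (\ref{H}), this gives
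\[
H(b)\le C^N(E|b|)^k\bigl(|b|^{-N/8}+\Lambda^{-N/6}+e^{-\mu_\Lambda|b|/3}\bigr).
\]
The constant $C$ does not depend on $\Lambda$. Choose $\Lambda$ so that $C\Lambda^{-1/6}\le1/2$. Then take $N=\lfloor\kappa|b|\rfloor$, with $0<\kappa<1$ so small that $\kappa\ln C\le\mu_\Lambda/6$. All three terms now decrease exponentially. There are thus constants $\mu>0$ and $b_0$, independent of $E$, such that
\begin{equation}\label{range}
H(b)\le CE^ke^{-\mu|b|}\qquad(|b|\ge b_0).
\end{equation}

\section{Total cross section of $\gamma^*\gamma^*$ interactions}

Use (\ref{central}) for $|b|\le(k/\mu)\ln E$ and (\ref{range}) beyond this radius. Uniformly in $a,c$,
\begin{equation}\label{int}
\int d^2b\,H(b)^2\le C\ln^4E .
\end{equation}

Let $I\subset(0,\infty)$ be a compact interval of virtualities, and put $S=E^2$. Integrate (\ref{planch}) over $a,c$. Since $W\ge0$, we may keep only the region
\[
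S\le s\le2S,\qquad Q_i^2\in I,\qquad \tfrac12\le q_{1+}/E\le1,\qquad |q_{i\perp}|\le q_0 .
\]
Here $q_0$ is so small that $q_0^2<\frac12\min I$ and $\tilde g$ has no zero for $|q_\perp|\le q_0$. By (\ref{virt}), this region lies over a fixed compact range of positive $a,c$. For large $E$ we have $w=1$ in it, the other weights are bounded below, and $\Phi$ is of order $E^2$. The change of variables from $(q_{2-}/E,a,c)$ to $(s/S,Q_1^2,Q_2^2)$ has Jacobian bounded above and below. Hence (\ref{int}) bounds the average of $W/\Phi$ for every pair of polarizations from (\ref{pol}).

A unit transverse polarization is orthogonal to $q_1$ and $q_2$, so its light-cone components are $O(1/E)$. By current conservation, the longitudinal polarizations can be replaced by $Q_1q_2/\Phi$ and $Q_2q_1/\Phi$. All of these are combinations of the vectors (\ref{pol}) with bounded coefficients. As $W$ is a nonnegative quadratic form in $e\otimes e'$, the bound extends to them. By Lorentz invariance the physical cross sections depend only on $s,Q_1^2,Q_2^2$. Restoring $m$, we have proved the following result.

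\medskip\noindent
\emph{Under assumptions} (I) \emph{and} (II), \emph{for every compact interval $I\subset(0,\infty)$ there is a constant $C_I$ such that, for transverse or longitudinal photons and all large $S$,}
\begin{equation}\label{main}
\frac1S\int_S^{2S}ds\int_IdQ_1^2\int_IdQ_2^2\;
\sigma^{tot}_{\gamma^*\gamma^*}(s,Q_1^2,Q_2^2)\le C_I\,\alpha^2\ln^4\frac S{m^2}.
\end{equation}

\medskip
Two of the logarithms come from the area of the interaction region. Each photon supplies one more through (\ref{root}).

Suppose (\ref{power}) held as $s\to\infty$, with $G\ne0$ and $\lambda>0$ on an interval of virtualities. By Fatou's lemma the left side of (\ref{main}), divided by $\ln^4S$, would then diverge. So (\ref{power}) is excluded, as is any other asymptotic power-like rise. In the model of \cite{tt} the power comes from an off-shell factor that grows exponentially with $b$ and reaches a power of $s$ at the edge of the disc. Eq.~(\ref{central}) forbids such a profile.

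The argument also applies to a scalar source obeying (I) and (II), with conservation omitted and the dimension 3 replaced by $\Delta<3$. The right side of (\ref{single}) then gains a factor $r^{(3-\Delta)/2}$, and the contribution of $A$ gains $E^{-2(3-\Delta)}$. Hence $H(b)\le C$, and (\ref{main}) holds with the Froissart power $\ln^2S$.

Some short-distance condition on the source is needed. Take the scalar source $\phi^{\mu\nu}\partial_\mu\partial_\nu\phi$, built from free massive fields of spin 2 and spin 0. Its amplitude for producing two scalars contains a pole term proportional to $s^2/(t-m^2)$, and the cross section grows as a power. This agrees with the view of \cite{tt,off} that unitarity alone does not prevent such growth. For the electromagnetic current it is prevented once locality and the canonical dimension are also used.

The proof does not cover real photons or a proton target, and it does not show that the exponent 4 is attained. The constant $C_I$ has not been computed. The bound therefore does not conflict with power-like fits at LEP or over any other finite range of energies, but it requires such a rise to be preasymptotic.

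\begin{thebibliography}{99}
\bibitem{tt} S. M. Troshin and N. E. Tyurin, \emph{Unitarity constraints and role of geometrical effects}, arXiv (May 2002); see also hep-ph/0102322.
\bibitem{fm} M. Froissart, Phys. Rev. 123 (1961) 1053; A. Martin, Nuovo Cim. A 42 (1966) 930.
\bibitem{off} C. L\'opez and F. J. Yndur\'ain, Phys. Rev. Lett. 44 (1980) 1118; V. A. Petrov, Nucl. Phys. Proc. Suppl. 54A (1997) 160. See also \emph{Hard diffraction and unitarity}, hep-ph/0011008, and \emph{Rational form of amplitude and its asymptotic factorization}, arXiv:2206.02360, Section 4.
\bibitem{gribov} V. N. Gribov, Sov. Phys. JETP 30 (1970) 709.
\bibitem{glm} E. Gotsman, E. M. Levin and U. Maor, Eur. Phys. J. C 5 (1998) 303, hep-ph/9708275.
\bibitem{bkl} S. Bondarenko, M. Kozlov and E. Levin, hep-ph/0303118, Eqs.~(3.58)--(3.60); see also M. Kozlov and E. Levin, hep-ph/0211348.
\bibitem{bw} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. 16 (1975) 985; 17 (1976) 303. See also H. Casini, J. Phys. A 44 (2011) 435202.
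\bibitem{cft} T. Hartman, S. Kundu and A. Tajdini, JHEP 07 (2017) 066; S. Caron-Huot, JHEP 09 (2017) 078.
\bibitem{mss} J. Maldacena, S. H. Shenker and D. Stanford, JHEP 08 (2016) 106, arXiv:1503.01409.
\bibitem{fred} K. Fredenhagen, Commun. Math. Phys. 97 (1985) 461.
\bibitem{horm} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983, Section 2.3.
\end{thebibliography}

\end{document}
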